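# Short proofs of Kolountzakis's theorems on spectral products and near-tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolountzakis proved that if $A\times B$ is spectral and $A$ has a large enough orthogonal packing region, then $B$ is spectral. He deduced that both factors are spectral when $A$ is a union of two intervals. His main tool was that a function with packings arbitrarily close to the tiling density must tile. We give short, self-contained proofs of all three results. The product theorem follows by integrating Parseval's identity once. The packing theorem follows from the trivial volume bound, applied after smoothing with a Gaussian.

## 1. Introduction

### The theorems

Write $e_u(y)=e^{2\pi i u\cdot y}$, $\widehat{\chi_A}(u)=\int_A\overline{e_u}$ and $Q_R=[-R/2,R/2]^d$. A finite Borel measure $\nu$ is *spectral* if some set of exponentials is an orthogonal basis of $L^2(\nu)$. Their frequencies form a *spectrum*, which is countable because $L^2(\nu)$ is separable. A set of finite positive measure is spectral if Lebesgue measure on it is spectral.

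A measurable set $D$ is an *orthogonal packing region* for $A$ if $\widehat{\chi_A}$ has no zero in $D-D$. This notion comes from [LRW].

For $f\ge0$ on $\mathbb R^d$ and a countable set $\Lambda\subset\mathbb R^d$, put $F_\Lambda=\sum_{\lambda\in\Lambda}f(\cdot-\lambda)$. We call $\Lambda$ a *packing* for $f$ if $F_\Lambda\le1$ a.e., and a *tiling* if $F_\Lambda=1$ a.e. Its upper density is
$$
\overline{\operatorname{dens}}\,\Lambda=\limsup_{R\to\infty}\ \sup_x\ R^{-d}\,\#\big(\Lambda\cap(x+Q_R)\big).
$$

The following are Theorem 1, Theorem 2 and Corollary 5 of [K16].

**Theorem 1 (packings).** *Let $f\ge0$ satisfy $\int f=1$, with $f>1/2$ on a set of positive measure. If $f$ has packings of upper density arbitrarily close to $1$, then it has a tiling.*

**Theorem 2 (products).** *Let $A\subset\mathbb R^m$ and $B\subset\mathbb R^n$ have measure $1$, and let $D$ be an orthogonal packing region for $A$.*

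*(a) If $|D|=1$ and $A\times B$ is spectral, then $B$ is spectral.*

*(b) If $|D|>1$, then neither $A$ nor $A\times B$ is spectral.*

**Theorem 3 (two intervals).** *If $A\subset\mathbb R$ is a union of two intervals and $A\times B\subset\mathbb R^{1+n}$ is spectral, then $A$ and $B$ are spectral.*

### Previous proofs

Greenfeld and Lev [GL16] first proved Theorem 3 for a single interval. Kolountzakis [K16] proved Theorem 1 through five lemmas, and I know of no later simplification of that proof. He derived Theorem 2 from it using a further density lemma.

The simplest previous proof of Theorem 2 that I know is due to Greenfeld and Lev [GL20, §4]. It avoids Theorem 1. It has six steps and rests on two lemmas:

- the characterization of orthogonal sets and spectra of $\Omega$ as packings and tilings for $|\Omega|^{-2}|\widehat{\chi_\Omega}|^2$ [GL20, Lemma 3.1];
- a principle from [K00] comparing two functions, one of which tiles and one of which packs with the same translates [GL20, Lemma 3.2].

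More recently, Kolountzakis, Lai, Lai and Li [KLLL] and Zhou [Z] proved product theorems for measures. They decompose a spectrum along the cosets of a subgroup containing the Fourier zeros of one factor. This covers intervals, cubes and certain unions of intervals. Theorem 2 assumes no such group structure.

### What is new

**The product theorem (§2).** I keep Kolountzakis's observation that the part of a spectrum lying over a translate of $D$ is orthogonal on $B$. This is also Step 1 in [GL20]. Their other five steps and both lemmas are replaced by the single line (2) below and its equality case. The proof uses no packing, tiling, density or limit of sets, and no Fourier analysis on $B$.

Line (2) is a double count, akin to the one behind the comparison principle of [K00]. The saving comes from counting in the first variable only, against an arbitrary vector of $L^2(B)$. Equality then gives completeness directly, so no criterion for spectra is needed. Forcing equality in Bessel's inequality is a standard device, also used in [KLLL] and [Z]. As a by-product, $B$ may be replaced by any probability measure, and no set has to be bounded.

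**The packing theorem (§4).** Compactness arguments for packings are classical; see [Gr]. The new step is to use one everywhere positive weight, which selects translates that are nearly tilings on all compact sets at once. This removes from [K16] the subdivision of large cubes, the tail estimate, the bound on the enumerated points, and the proof that a limit of packings is a packing.

Theorem 3 is deduced in §3 using Kolountzakis's regions $D$, and I claim no new idea in that deduction. Only textbook measure theory and Fourier analysis are assumed throughout.

## 2. The product theorem

**Theorem 2′.** *Let $A\subset\mathbb R^m$ have measure $1$, let $D$ be an orthogonal packing region for $A$, and let $\nu$ be a Borel probability measure on $\mathbb R^n$. Suppose that $(\chi_A\,dy)\times\nu$ is spectral. Then $|D|\le1$, and if $|D|=1$ then $\nu$ is spectral.*

Theorem 2 follows by taking $\nu$ to be Lebesgue measure on $B$. For the assertion about $A$ in (b), take $\nu$ to be a point mass.

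**Proof.** Let $\{(u_j,v_j)\}$ be a spectrum of the product. For each $x\in\mathbb R^m$, the family
$$
\mathcal E_x=\big(e_{v_j}: u_j\in x+D\big)
$$
is orthonormal in $L^2(\nu)$. Indeed, for distinct indices $j,k$ in this family we have $\widehat{\chi_A}(u_k-u_j)\,\langle e_{v_j},e_{v_k}\rangle=0$, and the first factor is nonzero because $u_k-u_j\in D-D$.

Put $p=|\widehat{\chi_A}|^2$, so that $\int p=1$ by Plancherel's theorem. Let $h\in L^2(\nu)$ be a unit vector. Parseval's identity for the function $e_t(y)h(z)$ reads
$$
1=\sum_j p(u_j-t)\,|\langle h,e_{v_j}\rangle|^2 .\tag{1}
$$
Integrate over $t\in D$ and substitute $x=u_j-t$ in the $j$th term. Tonelli's theorem and Bessel's inequality for $\mathcal E_x$ give
$$
|D|=\int_{\mathbb R^m} p(x)\sum_{j:\,u_j\in x+D}|\langle h,e_{v_j}\rangle|^2\,dx\ \le\ \int_{\mathbb R^m} p(x)\,dx=1 .\tag{2}
$$

If $|D|=1$, then Bessel's inequality is an equality for almost every $x$ in $\{p>0\}$. For those $x$, the vector $h$ lies in the closed span of $\mathcal E_x$. Let $h$ run through a countable orthonormal basis of $L^2(\nu)$. Since $\{p>0\}$ has positive measure, some $x$ works for all these $h$. For this $x$, the family $\mathcal E_x$ is an orthonormal basis. ∎

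**Remark.** The same proof gives both refinements obtained in [GL20, §4]. Neither is needed below.

1. If $|D|=1$, then $\mathcal E_x$ is a basis for almost every $x\in\mathbb R^m$. We proved this for almost every $x$ in $\{p>0\}$, which contains a ball about $0$. Now apply it to each region $D+q$ with $q\in\mathbb Q^m$.
2. In place of the hypothesis on $D$, it suffices that $e_{v_j}\perp e_{v_k}$ whenever $j\ne k$ and $|(u_j-D)\cap(u_k-D)|>0$. There are only countably many pairs, so $\mathcal E_x$ is then orthonormal for almost every $x$. This is all that the proof requires.

## 3. Two intervals

**Proof of Theorem 3.** Translations and dilations preserve spectrality. So assume $|B|=1$ and $A=I\cup J$, where $I,J$ have disjoint interiors, midpoints $0$ and $s>0$, and lengths $a,b>0$ with $a+b=1$. A single interval can also be written this way. Then
$$
\pi\xi\,\widehat{\chi_A}(\xi)=\sin(\pi a\xi)+e^{-2\pi i s\xi}\sin(\pi b\xi).\tag{3}
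$$
The zero set of $\widehat{\chi_A}$ is closed, symmetric, and does not contain $0$.

*Case $a\ne b$.* For $0<\xi\le1$, the angles $\pi a\xi$ and $\pi b\xi$ are distinct and positive, with sum $\pi\xi\le\pi$. Their sines are therefore positive, and are equal only when $\xi=1$. So $\widehat{\chi_A}$ has no zero in $(-1,1)$. Theorem 2(a) with $D=(0,1)$ shows that $B$ is spectral.

We must also have $\widehat{\chi_A}(1)=0$, since otherwise $D=(0,1+\varepsilon)$ would contradict Theorem 2(b) for small $\varepsilon>0$. By (3), the gap $s-\frac12$ between $I$ and $J$ is an integer. Shifting $J$ to close this gap preserves the functions $e_k$, $k\in\mathbb Z$, and turns $A$ into a unit interval. Hence $\mathbb Z$ is a spectrum of $A$.

*Case $a=b=\frac12$.* By (3), every zero $\xi$ of $\widehat{\chi_A}$ satisfies $\xi\in2\mathbb Z\setminus\{0\}$ or $s\xi\in\mathbb Z+\frac12$. Let
$$
D=\{t\in(0,2):\ \sin(2\pi st)>0\}.
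$$
This is an orthogonal packing region: zeros of the first kind are too large to lie in $D-D$, and a shift by a zero of the second kind reverses the sign of the sine.

Write $2s=N+r$ with $N\in\mathbb Z$ and $0\le r<1$. Counting periods gives
$$
|D|=\frac{N/2+\min(r,1/2)}{s}=1+\frac{\min(r,1-r)}{2s}.
$$
Theorem 2(b) forces $r=0$, and then Theorem 2(a) shows that $B$ is spectral.

Finally, $L^2(A)$ is the orthogonal sum of the subspaces
$$
V_\pm=\{G:\ G(y+s)=\pm G(y)\text{ for a.e. }y\in I\}.
$$
Since $2s\in\mathbb Z$, the exponentials with frequencies in $2\mathbb Z$ lie in $V_+$, and those with frequencies in $2\mathbb Z+\frac1{2s}$ lie in $V_-$. Each family restricts to an orthogonal basis of $L^2(I)$, so it is an orthogonal basis of its subspace. Thus $A$ is spectral. ∎

By Theorem 2′, this proof also applies with any Borel probability measure in place of $B$.

## 4. The packing theorem

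**Proof of Theorem 1.** The set $E=\{f>1/2\}$ has finite positive measure. By continuity of translation in $L^1$, there is $\delta>0$ such that $|E\cap(E+t)|>0$ whenever $|t|<\delta$. So distinct points of any packing are at least $\delta$ apart.

*Step 1: smooth and translate.* Let $w(x)=e^{-\pi|x|^2}$ and $g=w*f$, so that $\int w=\int g=1$. For a packing $\Lambda$, let $M\le1$ be the supremum of
$$
w*F_\Lambda=\sum_{\lambda\in\Lambda}g(\cdot-\lambda).
$$
Integrating this function over $x+Q_{R+r}$ gives the volume bound
$$
\#\big(\Lambda\cap(x+Q_R)\big)\int_{Q_r}g\ \le\ M\,(R+r)^d .
$$
Divide by $R^d$, take the supremum over $x$, and let $R\to\infty$ and then $r\to\infty$. This gives $\overline{\operatorname{dens}}\,\Lambda\le M$.

The hypothesis therefore provides packings $\Lambda_k$ and points $x_k$ with $(w*F_{\Lambda_k})(x_k)\to1$. Translating $\Lambda_k$, we may take $x_k=0$. Then $\int w\,(1-F_{\Lambda_k})\to0$. The integrand is nonnegative, and every $\varphi\in C_c(\mathbb R^d)$ satisfies $|\varphi|\le Cw$ for some $C$. Hence
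$$
\int\varphi F_{\Lambda_k}\to\int\varphi\qquad\text{for all }\varphi\in C_c(\mathbb R^d).\tag{4}
$$

*Step 2: pass to the limit.* Partition $\mathbb R^d$ into a grid of half-open cubes of diameter less than $\delta$. Each cube contains at most one point of $\Lambda_k$. After passing to a diagonal subsequence, each cube either misses $\Lambda_k$ for all large $k$, or meets it for all large $k$ in a point that converges. Let $\Lambda$ be the set of these limits. Limits from different cubes are at least $\delta$ apart.

Fix $\varphi\in C_c(\mathbb R^d)$ with $\varphi\ge0$. The number of closed cubes meeting the support of $\varphi(y+\cdot)$ is bounded independently of $y$. So the sums $\sum_{\lambda\in\Lambda_k}\varphi(y+\lambda)$ are bounded uniformly in $k$ and $y$, and for each $y$ they converge to $\sum_{\lambda\in\Lambda}\varphi(y+\lambda)$. Since $f\in L^1$, Tonelli's theorem and dominated convergence give
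$$
\int\varphi F_{\Lambda_k}=\int f(y)\sum_{\lambda\in\Lambda_k}\varphi(y+\lambda)\,dy\ \longrightarrow\ \int f(y)\sum_{\lambda\in\Lambda}\varphi(y+\lambda)\,dy=\int\varphi F_\Lambda .
$$
By (4), $\int\varphi F_\Lambda=\int\varphi$ for every such $\varphi$. Therefore $F_\Lambda=1$ a.e. ∎
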